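\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Small-scale dynamo beyond the linear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time growth of magnetic field moments is studied for smooth isotropic short-correlated flows, without replacing the velocity by a linear profile. We prove that the growth rate $E_n$ of $\langle B^{2n}\rangle$, $n\geq1/2$, is monotonic in the magnetic diffusivity. As the diffusivity vanishes, $E_n$ tends to the growth rate of the same moment of magnetic flux in a perfect conductor. The law $E_n=\lambda_1n(n+4)/4$, known for a linear flow with Lyapunov exponent $\lambda_1$, is found to be unstable for $n>2$: an arbitrarily weak $\alpha$-effect replaces it by $\lambda_1(n^2-1)$. The new law leaves its mark at a finite correlation length too. For each $n\geq1$ we give helical flows in which $E_n/\lambda_1$ lies between $n^2-1$ and $n^2+n$, up to an arbitrarily small error.
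\end{abstract}
\maketitle

Random motion of a good conductor amplifies a weak magnetic field and concentrates it in a small part of the volume \cite{MRS85,CG95}. Both effects are measured by the growth rates $E_n$ of the moments $\langle B^{2n}\rangle$. For a short-correlated velocity, $E_1$ follows from a closed equation, with or without helicity \cite{KN67,K68,BCR05}. Higher moments were found by Chertkov, Falkovich, Kolokolov and Vergassola \cite{CFKV}, who replaced the velocity by a linear profile. They obtained $E_n=\lambda_1n(n+4)/4$ at small diffusivity $\kappa$, against $2\lambda_1n(2n+3)/3$ in a perfect conductor, $\lambda_1$ being the largest Lyapunov exponent. The method has since been applied to non-Gaussian strain and to strong shear \cite{ISZ18,KLS11,K22}. It is justified only until the stretched structures reach the correlation length of the flow, that is, for a time logarithmic in $\kappa$ \cite{K22}. Simulations in a box show a different behavior afterwards \cite{S04}, and we know of no derivation of $E_n$ for $n>1$ in that regime. Finn and Ott conjectured that the growth at $\kappa\to+0$ can be read off the growth of flux in a perfect conductor \cite{FO88,CG95}. This agrees with numerics \cite{RAO96} and with the evolution of the mean spectrum \cite{KA92}, while the recent proofs of fast dynamo action treat specially constructed flows \cite{CSV26,R26}. Below we prove the conjecture for all moments with $n\geq1/2$ in every smooth isotropic short-correlated flow, Eq.~(\ref{flux}). We then solve the linear flow with weak helicity, Eq.~(\ref{law}), and bound $E_n$ from both sides in flows of finite correlation length, Eq.~(\ref{finite}). The coefficient of $\lambda_1n^2$ comes out four times larger than in \cite{CFKV}.

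We start from the induction equation in infinite space,
\begin{equation}
\partial_t{\bf B}+({\bf v}\cdot\nabla){\bf B}=({\bf B}\cdot\nabla){\bf v}+\kappa\Delta{\bf B}.
\label{ind}
\end{equation}
By a Kazantsev flow we mean a solenoidal Gaussian velocity with zero mean, white in time in the Stratonovich sense. Its covariance is smooth, has bounded derivatives, and is invariant under translations and proper rotations. Mirror symmetry is not required. One has $\langle\partial_jv_i(t)\partial_jv_i(0)\rangle=10\lambda_1\delta(t)$. Let $X_t$ be the map generated by ${\bf v}+\sqrt{2\kappa}\,\dot\xi$, where $\xi(t)$ is a standard Brownian motion common to all particles. The solution of (\ref{ind}) is \cite{MRS85}
\begin{equation}
{\bf B}(t)=U_t{\bf B}_0=\bigl\langle(\nabla X_t\,{\bf B}_0)\circ X_t^{-1}\bigr\rangle_\xi .
\label{lagr}
\end{equation}
The maps $X_t$ are volume-preserving diffeomorphisms and $X_t({\bf y})-{\bf y}$ is a Brownian motion. All derivatives of $X_t$ have finite moments, and the moments of $\nabla X_t$ grow at most exponentially \cite{Kunita,LeJan}. We use seeds ${\bf B}_0=\curl{\bf a}\neq0$ of two kinds. For a localized seed, ${\bf a}$ and its derivatives decay exponentially, and the moments are integrated over space. For the homogeneous seed of \cite{CFKV}, ${\bf a}$ has independent Gaussian components with the spectrum $\exp(-k^2L^2)$. The growth rate of a quantity means $\limsup t^{-1}\ln$ of it. The order $p=2n\geq1$ is real, $\|\cdot\|_p$ is the spatial $L^p$ norm, and $C$ denotes constants independent of time.

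To define the flux, introduce the coarse-graining operator $G=(1-\Delta)^{-2}$, whose kernel is $G(r)=e^{-r}/8\pi$. The unit of length is arbitrary. For a unit vector ${\bf e}$, the lines of the field ${\bf f}_e=\curl[{\bf e}\,G(r)]$ are coaxial circles. Put
\begin{equation}
{\bf F}_t({\bf x})=(GU_t{\bf f}_e)({\bf x})
=\Bigl\langle\int G\bigl(|{\bf x}-X_t({\bf y})|\bigr)\,\nabla X_t({\bf y})\,{\bf f}_e({\bf y})\,d^3y\Bigr\rangle_\xi .
\label{F}
\end{equation}
Each component of ${\bf F}_t$ is a weighted sum of fluxes through discs. At $\kappa=0$ it is the linking number of one smeared ring with the material image of another. Let $\Phi_n(\kappa)$, $\kappa\geq0$, be the growth rate of $\sup_{\bf x}\langle|{\bf F}_t({\bf x})|^{2n}\rangle$. Our first result is that for every Kazantsev flow, every $n\geq1/2$ and either kind of seed,
\begin{equation}
E_n(\kappa)=\Phi_n(\kappa)\quad(\kappa>0),\qquad E_n(\kappa)\nearrow\Phi_n(0)\quad\mbox{as }\kappa\searrow0 .
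\label{flux}
\end{equation}
It rests on the following formula, valid for all $\kappa\geq0$ with an absolute constant $c>0$:
\begin{equation}
\Phi_n(\kappa)=\sup_{T>0,\,{\bf x}}\ \frac1T\ln\bigl\langle|c\,{\bf F}_T({\bf x})|^{2n}\bigr\rangle .
\label{sup}
\end{equation}
Any finite-time calculation of the flux thus bounds the infinite-time rate from below.

Both statements are obtained from the seminorm
$$N_t({\bf f})=\bigl\langle\|GU_t{\bf f}\|_p^p\bigr\rangle^{1/p}.$$
It is invariant under shifts and rotations of ${\bf f}$. Independence of successive time intervals gives $\langle N_t(U_T{\bf f})^p\rangle=N_{t+T}({\bf f})^p$. Suppose that a spatially uniform white noise, jointly Gaussian with ${\bf v}$, is added to the velocity, and mark the resulting objects by a prime. Pass to the frame of the fluid particle that starts at the origin \cite{BL87}. Its trajectory does not anticipate the velocity, which is homogeneous. In that frame both flows therefore become the Gaussian white field with the covariance of ${\bf v}({\bf r})-{\bf v}(0)$. Hence $U'_t{\bf f}$ has the law of $U_t{\bf f}$ up to a random shift, which leaves the seminorm unchanged. By (\ref{lagr}), increasing $\kappa$ amounts to averaging over an independent noise of this kind. Jensen's inequality then shows that $N_t$ is a nonincreasing function of $\kappa$.

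Next we find operators that can be inserted into $N_t$ at a controlled price. Let $\Psi$ be a real functional of the velocity on $[0,T]$, of unit norm in the space of random variables dual to $L^p$. Let $\Theta$ be the shift by $-{\bf x}$. Let $\tilde U'_T$ be the evolution in the reversed flow $-{\bf v}'(T-t)$, which has the same law as ${\bf v}'$. The operators
$${\cal U}=\Theta\,\langle\Psi U'_T\rangle,\qquad\tilde{\cal U}=\langle\Psi\tilde U'_T\rangle\,\Theta^{-1}$$
are bounded on $L^2$ and $L^p$, by (\ref{lagr}) and Minkowski's inequality. H\"older's inequality gives
\begin{equation}
N_t({\cal U}{\bf f})\leq N_{t+T}({\bf f}),\qquad N_t(\tilde{\cal U}{\bf f})\leq N_{t+T}({\bf f}).
\label{insert}
\end{equation}
They are related by the classical duality between the field and the vector potential \cite{Roberts},
\begin{equation}
\int{\bf a}_1\cdot{\cal U}\curl{\bf a}_2=\int{\bf a}_2\cdot\tilde{\cal U}\curl{\bf a}_1 .
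\label{dual}
\end{equation}
For a single map this is a change of variables followed by an integration by parts, since the reversed flow generates the inverse map.

To extract positivity from (\ref{dual}) we have to insert the curl itself, and isotropy makes this possible. Let $\hat R$ be the action of a rotation $R$ on vector fields, with generators $J_i{\bf f}={\bf e}_i\times{\bf f}-({\bf e}_i\times{\bf r})\cdot\nabla{\bf f}$. Direct substitution gives $\curl=\sum_i\partial_iJ_i$. The projector on total angular momentum one is $\Pi=3\int dR\,(\Tr R)\,\hat R$, and $J_i\Pi$ is a similar integral with a bounded weight. The kernel of $\partial_iG$ is integrable. Therefore
$${\cal C}=\curl G\,\Pi=\sum_i(\partial_iG)(J_i\Pi)$$
is a superposition of Euclidean motions with a finite total weight $c_0$, so that $N_t({\cal C}{\bf f})\leq c_0N_t({\bf f})$. Put $Q=G^{1/2}\Pi$ and ${\cal A}=Q\,{\cal U}\curl Q$. This is a bounded operator on solenoidal $L^2$ fields, and by (\ref{dual}) its adjoint is ${\cal A}^\dagger=Q\,\tilde{\cal U}\curl Q$. Since $\curl Q^2={\cal C}$, H\"older's inequality and (\ref{insert}) yield, for localized ${\bf f}$,
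\begin{equation}
\bigl(Q{\bf f},({\cal A}^\dagger{\cal A})^mQ{\bf f}\bigr)
=\int\Pi{\bf f}\cdot G\,(\tilde{\cal U}{\cal C}{\cal U}{\cal C})^m{\bf f}
\leq C\,c_0^{2m}N_{2mT}({\bf f}).
\label{pos}
\end{equation}

Let ${\bf f}$ run over finite linear combinations of shifted and rotated copies of a localized seed, so that $N_t({\bf f})\leq CN_t({\bf B}_0)$. Such ${\bf f}$ are dense among solenoidal $L^2$ fields. Indeed, a field orthogonal to all the copies vanishes on almost every sphere $|{\bf k}|=k$ on which ${\bf B}_0$ has both circular polarizations. The energies of the two polarizations on that sphere are the sum and the difference of an even and an odd real-analytic function of $k$. Neither can vanish on a set of positive measure unless ${\bf B}_0=0$. We may thus choose $Q{\bf f}$ to overlap with the spectral subspace of ${\cal A}^\dagger{\cal A}$ above any level below $\|{\cal A}\|^2$. Then (\ref{pos}) shows that the growth rate of $N_t({\bf B}_0)$ is at least $T^{-1}\ln(\|{\cal A}\|/c_0)$. To estimate $\|{\cal A}\|$, take the matrix element between the solenoidal parts of ${\bf e}\,e^{-r}/4\pi r$ and ${\bf e}_i\,e^{-r}/4\pi r$, where $e^{-r}/4\pi r$ is the kernel of $G^{1/2}$. These fields have angular momentum one and a fixed finite norm. The matrix element equals $\langle\Psi\,{\bf e}_i\cdot{\bf F}'_T({\bf x})\rangle$. Optimizing over $\Psi$ and $i$, we get
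\begin{equation}
\limsup_{t\to\infty}\frac1t\ln N_t({\bf B}_0)^p\geq\frac1T\ln\bigl\langle|c\,{\bf F}'_T({\bf x})|^{p}\bigr\rangle .
\label{cert}
\end{equation}

The opposite bound is simpler. The identity ${\bf a}=G(1-\Delta)^2{\bf a}$ represents ${\bf B}_0$ as an absolutely convergent superposition of shifted fields ${\bf f}_e$, whence $N_t({\bf B}_0)\leq CN_t({\bf f}_e)$. For a seed bounded by $Ce^{-r}$, Eq.~(\ref{lagr}) and the Gaussian law of displacements give
\begin{equation}
\langle|U_t{\bf f}({\bf x})|^p\rangle+\langle|GU_t{\bf f}({\bf x})|^p\rangle\leq Ce^{Ct-p|{\bf x}|/2}.
\label{tail}
\end{equation}
The contribution from outside a ball of radius proportional to $t$ can thus be made smaller than any given exponential. The growth rate of $N_t({\bf f}_e)^p$ is therefore at most $\Phi_n$. In turn, $\Phi_n$ is at most the right side of (\ref{sup}), which by (\ref{cert}) is at most the growth rate of $N_t({\bf B}_0)^p$. All these quantities are equal. This proves (\ref{sup}) and shows that $\Phi_n$ is nonincreasing in $\kappa$. Each term under the supremum in (\ref{sup}) is continuous in $\kappa$ by (\ref{F}). Hence $\Phi_n$ is lower semicontinuous, and being monotonic it tends to $\Phi_n(0)$.

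It remains to remove the coarse graining at $\kappa>0$. One direction is $\|G{\bf B}\|_p\leq\|{\bf B}\|_p$. For the other, write (\ref{lagr}) at $t=1$ with the seed $(1-\Delta)^2{\bf g}$, and integrate by parts in $\xi$ at fixed ${\bf v}$. Derivatives of a function of a smooth Wiener functional can be traded in this way for a weight with all moments finite, provided the inverse Malliavin matrix has all moments \cite{Nualart}. The functional here is $Y=X_1^{-1}({\bf x})$. Its Malliavin matrix is $2\kappa$ times a time average of positive matrices with unit determinant, so its determinant is at least $(2\kappa)^3$. The result is $\langle\hat Z\,{\bf g}(Y)\rangle_\xi$, where the joint law of the weight $\hat Z$ and of $Y-{\bf x}$ does not depend on ${\bf x}$. Jensen's inequality and integration over ${\bf x}$ give $\langle\|U_1{\bf f}\|_p^p\rangle\leq C\|G{\bf f}\|_p^p$. Thus $\langle\|U_{t+1}{\bf f}\|_p^p\rangle\leq CN_t({\bf f})^p$, and (\ref{flux}) follows for localized seeds.

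The homogeneous seed is also a superposition of shifted ${\bf f}_e$. Minkowski's inequality bounds $\langle B^p\rangle^{1/p}$ by $C\int d^3x\,\langle|U_t{\bf f}_e({\bf x})|^p\rangle^{1/p}$, so (\ref{tail}) gives $E_n\leq\Phi_n$. Conversely, let ${\bf h}=\curl[{\bf e}\exp(-r^2/4L^2)]$. The seed equals any given shift of ${\bf h}$ times a Gaussian amplitude of fixed variance, plus an independent centered remainder. By Jensen's inequality, $\langle B^p\rangle\geq C^{-1}\sup_{\bf x}\langle|GU_t{\bf h}({\bf x})|^p\rangle$. By (\ref{tail}) the right side grows at the rate of $N_t({\bf h})^p$, which is $\Phi_n$. The proof of (\ref{flux}) is complete.

We turn to explicit values and begin with the linear flow ${\bf v}=\hat\sigma{\bf r}$. Here $\hat\sigma(t)$ is the gradient of a Kazantsev flow at a point, and we set $\lambda_1=1$. Add to the right side of (\ref{ind}) the term $\alpha\curl{\bf B}$, which is the mean effect of small helical eddies. We shall show that for the homogeneous seed and all $n\geq1$,
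\begin{equation}
\lim_{\alpha\to0,\ \alpha\neq0}E_n=\max\bigl\{n(n+4)/4,\ n^2-1\bigr\},
\label{law}
\end{equation}
and that the right side is a lower bound at every $\alpha\neq0$. The small parameter of the limit is $\alpha^2/\kappa$. By mirror reflection we may take $\alpha>0$.

Let $W(t,s)$ be the evolution matrix of $\hat\sigma$ and $W(t)=W(t,0)$. As in \cite{ZRMS84,CFKV}, a Fourier mode ${\bf b}\,e^{i{\bf k}\cdot{\bf r}}$ keeps its form, with ${\bf k}(t)=W^{-T}(t){\bf k}_0$ and
$$\dot{\bf b}=\hat\sigma{\bf b}+i\alpha\,{\bf k}\times{\bf b}-\kappa k^2{\bf b}.$$
Substitute ${\bf b}=\beta\sqrt k\,\exp(-\kappa\int k^2dt)$. At $\alpha=0$ the transverse vector $\beta$ is propagated by $w(t,s)$, the restriction of $W(t,s)$ to the plane normal to ${\bf k}(s)$, multiplied by $\sqrt{k(s)/k(t)}$. This is a real map with unit determinant, so that
$$\|w\|\leq D(W)\equiv\bigl(\|W\|\,\|W^{-1}\|\bigr)^{1/2}.$$
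The $\alpha$-effect adds $\alpha k\Sigma\beta$ to $\dot\beta$, where $\Sigma=i({\bf k}/k)\times$. Write $\beta\beta^\dagger=\Gamma+H\Sigma/2$ with $\Gamma$ real and symmetric. The helicity $H$ obeys $|H|\leq\Tr\Gamma=|\beta|^2$. In the transverse plane $w^T\Sigma w=\Sigma$, $\Sigma^2=1$ and $\Sigma\Gamma+\Gamma\Sigma=\Sigma\Tr\Gamma$. For a linearly polarized initial mode this gives
\begin{equation}
H(t)=2\alpha\int_0^tk\Tr\Gamma\,ds,\qquad
\Gamma(t)=w(t,0)\Gamma(0)w^T(t,0)+\alpha\int_0^tkH\,w(t,s)w^T(t,s)\,ds .
\label{volterra}
\end{equation}
Every term is nonnegative. The $\alpha$-effect can only increase the energy of such a mode, so $E_n$ is at least its value $n(n+4)/4$ at $\alpha=0$ \cite{CFKV}.

To get the second lower bound, decompose $W(t)$ into a rotation times an upper triangular matrix with diagonal $e^{\rho_i}$. The triangular factor is driven by independent noises on and above the diagonal. The $\rho_i$ are Brownian motions with drifts $(1,0,-1)$ and covariance $\delta_{ij}-1/3$ per unit time \cite{LeJan,Liao}. Take ${\bf k}_0$ along the third axis and ${\bf b}(0)$ along the first. Then $k=k_0e^{-\rho_3}$, and $w$ is triangular in the moving frame, with diagonal $e^{\pm\rho}$, where $\rho=(\rho_1-\rho_2)/2$. The processes $\rho$ and $\rho_3$ are independent, with the action density
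$$(\dot\rho-1/2)^2+\tfrac34(\dot\rho_3+1)^2 .$$
Divide the time $T$ into an even number of legs of duration $\theta=K^2$, with $K$ large. Require $\rho_3$ to stay within $K$ of zero. Require $\rho$ to stay within $K$ of the zigzag whose slope is $+n$ and $-n$ on alternate legs. The mean action of the zigzag is $n^2+1$. The Cameron--Martin formula contributes boundary terms $O(K)$ per leg, and confinement costs $O(K^{-2})$ per unit time. The probability of the event is therefore at least $\exp[-(n^2+1+C/K)T]$.

Choose $k_0=e^{-2K}$, so that $e^{-3K}\leq k\leq e^{-K}$ on this event. If $s$ lies in the first and $t$ in the last unit interval of a leg, then $\|w(t,s)\|\geq e^{|\rho(t)-\rho(s)|}\geq e^{n(\theta-2)-2K}$. Keep only these intervals in (\ref{volterra}). The first leg produces a nonzero $H$, and each later leg multiplies it by at least $2\alpha^2e^{2n(\theta-2)-10K}$. The diffusive loss of amplitude is at most $\kappa e^{-2K}$ per unit time. Hence, for large $T$,
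\begin{equation}
|{\bf b}(T)|\geq|{\bf b}(0)|\,e^{(n-C/K)T}.
\label{mode}
\end{equation}

The growth of one mode has to be converted into growth in physical space. On our event all $\rho_i$ are bounded by a constant depending on $K$. The off-diagonal entries of the triangular factor are single and double stochastic integrals with bounded integrands. By Doob's inequality, with conditional probability at least $1/2$ the norms $\|W^{\pm1}(t)\|$ are bounded on $[0,T]$ by a polynomial in $T$. Take the seed ${\bf f}_e$ or ${\bf h}$, with ${\bf e}$ along the second axis. Continue the equation for $W^{-1}{\bf b}$ to $|{\rm Im}\,{\bf k}_0|\leq1/2$. Diffusion dominates the $\alpha$-term at large real ${\bf k}$, so the amplification is at most $e^{P(T)}$ with a polynomial $P$. By Plancherel's theorem, $\|e^{|{\bf y}|/4}{\bf B}(W{\bf y},T)\|_2\leq Ce^{P(T)}$. The integral of $|G{\bf B}|$ outside a ball of polynomial radius is then less than unity. On the other hand, $\|G{\bf B}\|_1\geq|{\bf b}(T)|/4$, since it bounds every Fourier amplitude of $G{\bf B}$. Raising (\ref{mode}) to the power $2n$, multiplying by the probability and letting $K\to\infty$, we obtain
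\begin{equation}
\limsup_{T\to\infty}\frac1T\ln\sup_{\bf x}\bigl\langle|G{\bf B}({\bf x},T)|^{2n}\bigr\rangle\geq2n^2-(n^2+1)=n^2-1 .
\label{loop}
\end{equation}
In a linear flow a shift of the seed only shifts the solution. The decomposition of the homogeneous seed used above then shows that the seed average $\langle B^2\rangle_0$ is at least $C^{-1}\|GU_T{\bf h}\|_\infty^2$ in each realization. Since ${\bf B}$ is Gaussian at fixed $\hat\sigma$, we get $E_n\geq n^2-1$.

The picture behind (\ref{loop}) is as follows. The flow stretches a wave packet in the plane normal to ${\bf k}$ and then restores its shape. Without helicity the second leg would undo the amplification of the first. The $\alpha$-effect creates a small component across the stretched field, and the second leg amplifies that component. The feedback is that of an $\alpha\Omega$ dynamo (see \cite{MB12} for moments in a steady shear). Here it acts once per leg, and its weakness stops mattering when the legs are long.

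For the upper bound in (\ref{law}), expand $\beta$ in powers of $\alpha$ and apply the Cauchy--Schwarz inequality to the series. With $\delta=\alpha^2/\kappa$, one factor sums to $\exp(\kappa\int k^2dt)$ and uses up half of the diffusive damping. This leaves
$$|{\bf b}(t)|^2\leq|{\bf b}(0)|^2\,\frac{k(t)}{k_0}\,e^{-\kappa\int_0^tk^2ds}\,Z,\qquad
Z=\sum_{m\geq0}\delta^m\!\!\int\limits_{0<t_1<\dots<t_m<t}\!\!d^mt\ \prod_{j=0}^mD(W_j)^2,$$
where $W_j=W(t_{j+1},t_j)$, $t_0=0$ and $t_{m+1}=t$. The factor $Z$ does not depend on ${\bf k}_0$. Let $\omega$ be the maximum of $\|W^{-1}(t,s)\|$ over $t-1\leq s\leq t$. Its moments are finite and independent of $t$, and $\int k^2ds\geq k^2(t)/\omega^2$. If $s_1\geq s_2\geq s_3$ are the singular values of $W(t)$, Gaussian integration over ${\bf k}_0$ gives
\begin{equation}
\langle B^2\rangle_0\leq C\omega^3Z\min(s_3,s_2s_3)\leq C\omega^3Z/D(W).
\label{path}
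\end{equation}

The moments of (\ref{path}) factorize. Put
$$\Lambda(W)=|W{\bf e}_1|\,|W^{-T}{\bf e}_3|=e^{\rho_1-\rho_3}\leq D(W)^2 .$$
It is multiplicative along a product of matrices if the frame ${\bf e}_i$ is carried along. Its average $\Xi(W)=\overline{\Lambda^{-1}}$ over all orthonormal frames is the Harish-Chandra function of $SL(3,\mathbb R)$. It satisfies $\Xi\leq C_\epsilon D^{-2+\epsilon}$ for every $\epsilon>0$ \cite{Knapp}. Let $s=\min(n/2,1)$, so that $D^{-n}\leq\Lambda^{-s}$ and, by concavity, $\overline{\Lambda^{-s}}\leq\Xi^s$. Independence and isotropy of the $W_j$ give
$$\Bigl\langle D(W)^{-n}\prod_jD(W_j)^{2n}\Bigr\rangle\leq\prod_j\bigl\langle D(W_j)^{2n}\,\Xi(W_j)^s\bigr\rangle
\leq\prod_jC_\epsilon\bigl\langle D(W_j)^{\mu+\epsilon}\bigr\rangle,$$
where $\mu=2n-2s=\max(n,2n-2)$. For a fixed fraction of the frames $\Lambda\geq D^2/C$. Since $\ln\Lambda$ is Gaussian with mean and variance $2t$, it follows that $\langle D^\mu\rangle\leq C\exp[\mu(\mu+4)t/4]$. For $n\geq1$ we sum the series by Minkowski's inequality. The growth rate of $\langle(Z/D)^n\rangle$ is then at most $\mu(\mu+4)/4+O(\epsilon)+C_\epsilon\delta$. The factor $\omega^3$ is removed by H\"older's inequality with an arbitrarily small increase of $n$. Letting first $\delta$ and then $\epsilon$ tend to zero gives $\mu(\mu+4)/4$, which is the right side of (\ref{law}). For $n>2$ the moment of order $2n$ thus grows as the moment of order $4n-4$ does without helicity.

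The packets responsible for (\ref{loop}) keep returning to their original shape, unlike the ever-lengthening strips of \cite{CFKV}. One may therefore expect the effect to survive a finite correlation length, and (\ref{cert}) allows us to prove it. We return to the unmodified equation (\ref{ind}) and take
$${\bf v}={\bf v}_L+{\bf u},\qquad{\bf v}_L=M^{-1/2}\sum_{j=1}^M\eta_j{\bf V}_j({\bf r}/\eta_j,t),\qquad\eta_j=2^j\eta .$$
The ${\bf V}_j$ are independent copies of a mirror-symmetric Kazantsev flow with unit Lyapunov exponent and a smooth spectrum in $1\leq q\leq2$. The field ${\bf u}$ is an independent Kazantsev flow with a smooth compactly supported spectrum, Lyapunov exponent $\lambda_u$ and nonzero mean helicity, however small. The total exponent is $\lambda_1=1+\lambda_u$. Fix $n\geq1$, $\epsilon>0$ and $\kappa_0>0$. We claim that if $\lambda_u$ is small, $M$ is large, and $\eta$ is then chosen large enough,
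\begin{equation}
n^2-1-\epsilon\leq E_n/\lambda_1\leq n^2+n+\epsilon\qquad\mbox{for all }0<\kappa\leq\kappa_0 .
\label{finite}
\end{equation}
The limit $t\to\infty$ is taken here at a fixed flow.

For the lower bound use (\ref{cert}) at $\kappa=\kappa_0$ with ${\bf v}'={\bf v}-{\bf v}_L(0,t)$. As $\eta\to\infty$, this velocity tends to $\hat\sigma{\bf r}+{\bf u}$. At a fixed $T$ the trajectories and their gradients converge, with uniformly bounded moments \cite{Kunita}. By (\ref{F}), the moments of ${\bf F}'_T({\bf x})$ converge too. In the limiting flow, averaging over ${\bf u}$ can only decrease these moments, by Jensen's inequality. Since ${\bf u}$ is white in time, the averaged field obeys exactly the linear-flow equation with a larger $\kappa$ and with $\alpha$ proportional to $\langle{\bf u}\cdot\curl{\bf u}\rangle$ \cite{MRS85}. By (\ref{loop}), we can choose $T$ and ${\bf x}$, and then $\eta$, to make the right side of (\ref{cert}) exceed $n^2-1-\epsilon/2$. Monotonicity extends the bound to all smaller $\kappa$, and a small $\lambda_u$ gives the first inequality in (\ref{finite}).

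For the upper bound it suffices, by (\ref{flux}), to treat a perfect conductor. We use the norm ${\cal Y}=\int|{\bf B}({\bf k})|^2k^{-1}d^3k$, which bounds $|G{\bf B}({\bf x})|^2$ up to a constant. Expand ${\bf v}=\sum_a{\bf v}_a({\bf r})\dot\zeta_a$ in independent white noises. Split the operator ${\bf B}\mapsto\curl({\bf v}_a\times{\bf B})$ into its symmetric and antisymmetric parts, $S_a$ and $A_a$, with respect to this norm. The conserved magnetic helicity is the difference of the contributions of the two circular polarizations to ${\cal Y}$. It follows that $S_a$ reverses the polarization and $A_a$ preserves it. The operator $\sum_a[S_a,A_a]$ reverses the polarization and commutes with all Euclidean motions, so it vanishes. It\^o's formula then gives
$$d{\cal Y}=2\sum_a({\bf B},S_a{\bf B})\,d\zeta_a+2\sum_a\|S_a{\bf B}\|^2dt .$$
The growth rate of $\langle{\cal Y}^n\rangle$ is therefore at most
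\begin{equation}
2nI_1+2n(n-1)I_2,\qquad I_1=\Bigl\|\sum_aS_a^2\Bigr\|,\qquad I_2=\sup_{\|\psi\|=1}\sum_a(\psi,S_a\psi)^2\leq I_1 .
\label{ito}
\end{equation}
The matrix element of $S_a$ between ${\bf k}$ and ${\bf k}'={\bf k}+{\bf q}$ is, up to a phase, $\sqrt{kk'}\,{\bf v}_a({\bf q})\cdot(\chi_{\bf k}\times\chi_{{\bf k}'})$. Here the $\chi$ are unit circular polarization vectors of the same handedness. Its modulus is at most $\min(q,\sqrt{kk'})\,|{\bf v}_a({\bf q})|$. In particular, ${\bf u}$ contributes $O(\lambda_u)$ to $I_1$ and $I_2$.

Consider one octave ${\bf V}$ at unit scale. At large $k$, the operator $S_a$ is pseudodifferential of order zero. Its principal symbol is the traceless part of the strain in the plane normal to ${\bf k}$. In the random field, the two entries of this $2\times2$ matrix are independent, with variance $1/2$ each. The Fourier multiplier $\sum_aS_a^2$ is thus bounded, tends to $1$ as $k\to\infty$, and tends to $0$ as $k\to0$. Averaging its $M$ rescaled copies gives $I_1\leq1+o(1)+O(\lambda_u)$ as $M\to\infty$, uniformly in $\eta$.

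For $I_2$, note that $\sum_a(\psi,S_a\psi)^2$ is the maximum of $(\psi,S\psi)^2$ over the fields $\sum_ac_a{\bf V}_a$ with $\sum_ac_a^2=1$, where $S=\sum_ac_aS_a$. These fields have uniformly bounded derivatives and uniformly integrable Fourier transforms. By the Cauchy--Schwarz inequality, the norm of the symbol of $S$ is at most $2^{-1/2}$ everywhere. The sharp G\aa rding inequality for systems \cite{LN66} states that a Hermitian symbol of order zero bounds its quadratic form up to an error $C\|(1+k)^{-1/2}\psi\|^2$. On $k>K$ the form is thus at most $2^{-1/2}+C/K$. The bound on matrix elements shows that $\|S\|\leq C$ and that $S$ has norm $O(K^{-1/2})$ on $k<1/K$. For the $j$-th octave we get
$$|(\psi,S\psi)|\leq2^{-1/2}+CK^{-1/2}+C\|\psi_j\|,$$
where $\psi_j$ is the part of $\psi$ with $1/K\leq k\eta_j\leq K$. Since $\sum_j\|\psi_j\|^2\leq C\ln K$, the average over octaves gives
$$I_2\leq\tfrac12+CK^{-1/2}+C(\ln K/M)^{1/2}+O(\lambda_u).$$
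Taking $K$ and then $M$ large, we bring (\ref{ito}) as close to $n^2+n$ as we please. This proves the second inequality in (\ref{finite}), which holds at any $\kappa>0$ and with or without helicity.

For the sixth moment, the linear theory without helicity gives $E_3=21\lambda_1/4$ and a perfect conductor gives $18\lambda_1$. The flows just described have $E_3$ between $8\lambda_1$ and $12\lambda_1$, up to the error $\epsilon\lambda_1$. Our arguments do not close this gap, nor do they evaluate $\Phi_n(0)$ for a mirror-symmetric flow at $n>1$. They use convexity and so leave out $n<1/2$, including the growth rate in a typical realization. In summary, the long-time moments of the fast dynamo are those of the frozen-in flux in every Kazantsev flow, and weak helicity can raise the coefficient of $n^2$ in their growth rates from $\lambda_1/4$ to $\lambda_1$.

\end{document}
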